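\documentclass[10pt,a4paper,fleqn]{article}

\usepackage[paper=a4paper,left=25mm,right=25mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\de}{\mathrm{\,d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

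\title{Couplings farthest from independence:\\ spheres, arbitrary marginals, and Wasserstein distances of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To normalize the Wasserstein distance between a joint law and the product of its marginals, one has to find the couplings that maximize it. Ansari and Schrott recently did so for the quadratic cost and real random variables with uniform and Gaussian marginals, respectively. We solve the problem for uniform marginals on the sphere \(\Sp^m\), in every dimension and for every order \(p\ge1\). The maximum is explicit, and the maximizers are exactly the laws of \((X,OX)\) with \(O\) orthogonal. For arbitrary marginals on the real line and every \(p\), we prove that the distance from independence increases whenever a totally positive copula is replaced by a more concordant one. In particular, the comonotone coupling is farthest among all totally positive couplings. Among all couplings this fails: neither monotone coupling need be farthest for exponential and normal marginals, or for identical marginals, and every copula is a limit of copulas of farthest couplings. The proofs combine midpoint smoothing with spherical isoperimetry, and total positivity with Sinkhorn's equations.
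\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(X\) and \(Y\) be random elements of metric spaces, with laws \(\mu\) and \(\nu\). Their dependence can be measured by the Wasserstein distance between their joint law and \(\mu\otimes\nu\); see \cite{MoriSzekely,MordantSegers,NSM,CL}. Mordant and Segers \cite{MordantSegers} proposed to normalize this quantity by its maximum over the set \(\Gamma(\mu,\nu)\) of all couplings. We call a maximizer a \emph{farthest coupling}. The farthest couplings determine both the normalizing constant and the meaning of maximal dependence.

For \(p,q\in[1,\infty)\), let
\begin{align}\label{eq:defW}
\cW_{p,q}^p(P,Q):=\inf_{\substack{(X,Y)\sim P\\ (U,V)\sim Q}}\E\Bigl[\bigl(d(X,U)^q+d(Y,V)^q\bigr)^{p/q}\Bigr],
\qquad \cW_p:=\cW_{p,p}.
\end{align}
For the sum metric, \(q=1\), it is enough to move a single coordinate to obtain a useful bound \cite{MoriSzekely,NSM}. For \(q>1\), both coordinates have to move, and Catalano and Lavenant \cite[Remark~3]{CL} pointed out that even the case of \(\cW_2\) and uniform marginals on \([0,1]\) was open. Ansari \cite{Ansari} settled this case: the farthest copulas are the Fr\'echet--Hoeffding bounds \(M\) and \(W\). Shortly before, Schrott \cite{Schrott} had proved the analogous result for any number of standard normal variables.

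Both theorems concern real variables, particular marginals, and the quadratic cost. The interest of Wasserstein dependence measures, however, lies in their being defined for general spaces, marginals, and orders. Theorem~\ref{thm:sphere} solves the extremal problem on spheres of every dimension and for every order. Theorem~\ref{thm:order} is a comparison result for arbitrary real marginals and every order. Theorem~\ref{thm:fail} shows that the unrestricted extremality of the monotone couplings does not extend to arbitrary marginals.

\subsection{Main results}

For \(m\ge1\), let \(\Sp^m\subset\R^{m+1}\) be the unit sphere, with geodesic distance \(d\) and uniform probability measure \(\sigma\). Let \(\Theta\) denote the distance between two independent points with law \(\sigma\). Its density on \([0,\pi]\) is proportional to \(\sin^{m-1}\). We call \(P\in\Gamma(\sigma,\sigma)\) \emph{isometric} if it is the law of \((X,OX)\) for some orthogonal matrix \(O\).

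\begin{theorem}[Farthest couplings on spheres]\label{thm:sphere}
Let \(m\ge1\) and \(P\in\Gamma(\sigma,\sigma)\).
\begin{enumerate}[label=(\roman*)]
\item For the geodesic distance and \(1\le q\le p<\infty\), we have
\begin{align}\label{eq:main}
\cW_{p,q}(P,\sigma\otimes\sigma)\le 2^{1/q-1}\bigl(\E\,\Theta^p\bigr)^{1/p}.
\end{align}
\item For the Euclidean distance of \(\R^{m+1}\), we have
\begin{align}\label{eq:main2}
\cW_2^2(P,\sigma\otimes\sigma)\le 4-4\,\E\cos(\Theta/2).
\end{align}
\end{enumerate}
In each of these inequalities, equality holds if and only if \(P\) is isometric.
\end{theorem}

For example, the maximum of the geodesic \(\cW_2^2\) is \(\pi^2/6\) on the circle and \(\pi^2/4-1\) on \(\Sp^2\).

If \(X\) has an absolutely continuous law on \(\Sp^m\), let \(R_X\) be the optimal transport map from this law to \(\sigma\) for the cost \(d^2\). This map is unique and invertible up to null sets \cite{McCann}, and it serves as a rank transform for directional data \cite{HLV}. Theorem~\ref{thm:sphere} therefore gives margin-free dependence measures with an explicit normalization.

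\begin{corollary}\label{cor:coef}
Let \(X\) and \(Y\) have absolutely continuous laws on \(\Sp^m\), let \(P\) be the law of \((R_X(X),R_Y(Y))\), and let \(1\le q\le p<\infty\). Then
\[
\mathfrak D_{p,q}(X,Y):=2^{1-1/q}\bigl(\E\,\Theta^p\bigr)^{-1/p}\,\cW_{p,q}(P,\sigma\otimes\sigma)
\]
takes values in \([0,1]\). It equals \(0\) if and only if \(X\) and \(Y\) are independent. It equals \(1\) if and only if \(R_Y(Y)=O\,R_X(X)\) almost surely for some orthogonal matrix \(O\).
\end{corollary}

We turn to arbitrary marginals \(\mu,\nu\) on \(\R\). For a copula \(C\), let \(P_C\in\Gamma(\mu,\nu)\) be the law with distribution function \(C(F_\mu(x),F_\nu(y))\). We use total positivity in the sense of Definition~\ref{def:tp}. It covers \(M\), the independence copula \(\Pi\), and all copulas with a totally positive density of order two. Examples are the Gaussian, Frank, Clayton, and Gumbel copulas with positive dependence \cite[Section~5.1]{Joe}.

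\begin{theorem}[Comparison for arbitrary marginals]\label{thm:order}
Let \(p\ge1\), and let \(\mu,\nu\) be probability measures on \(\R\) with finite \(p\)-th moments. Let \(C\) be a totally positive copula, and let \(D\) be any copula with \(C\le D\) pointwise. Then
\begin{align}\label{eq:order}
\cW_p(P_C,\mu\otimes\nu)\le \cW_p(P_D,\mu\otimes\nu).
\end{align}
If \(p>1\) and \(\mu,\nu\) are absolutely continuous, then equality holds only for \(C=D\).
\end{theorem}

Taking \(D=M\), we see that the comonotone coupling is farthest from independence among all totally positive couplings, whatever the marginals and the order. Moreover, the distance increases with the parameter in each of the four families above, as one expects of a dependence measure. Replacing \(Y\) by \(-Y\) gives the corresponding statements for negative dependence and \(W\). The next result shows that a restriction on the copula is needed.

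\begin{theorem}[Non-monotone farthest couplings]\label{thm:fail}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let \(p\ge1\), let \(C\) be any copula, and let \(\delta>0\). There are marginals \(\mu,\nu\) with smooth positive densities and finite moments such that the copula of every \(\cW_p\)-farthest coupling is within \(\delta\) of \(C\) in the supremum norm.
\item Let \(\mu\) be the standard exponential law and \(\nu=N(0,\eps)\). For all sufficiently small \(\eps>0\), neither \(P_M\) nor \(P_W\) is a \(\cW_2\)-farthest coupling.
\item There is a law \(\mu\) on four points such that, for \(\nu=\mu\), neither \(P_M\) nor \(P_W\) is a \(\cW_2\)-farthest coupling.
\end{enumerate}
\end{theorem}

Thus there is no description of maximal Wasserstein dependence in terms of the copula alone. Neither log-concavity nor equality of the marginals is enough to make the farthest couplings monotone.

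\begin{remark}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For \(q=1\), inequality \eqref{eq:main} and its equality cases follow from \cite{MoriSzekely,NSM}; see \cite[Section~4.1]{CL}. The new range is \(1<q\le p\). Our proof uses the two-step coupling scheme of Ansari \cite{Ansari}. His comparison of conditional distribution functions, which rests on the order introduced in \cite{AnsariFuchs}, is tied to the real line. We replace it by an isoperimetric argument. Isoperimetry was first used for this problem by Schrott \cite{Schrott}, who applied it to Brenier maps. We apply it to Kantorovich potentials, which makes the argument independent of the cost. As \(m\to\infty\), the right-hand side of \eqref{eq:main2} tends to \(4-2\sqrt2\), the maximum for two standard normal variables.
\item Parts (i) and (ii) of Theorem~\ref{thm:fail} use marginals of very different scales. In this regime the distance approaches the conditional measure of Wiesel \cite{Wiesel}, as shown in \cite{NSM}. Part (ii) is also related to the observation of Louet and Santambrogio \cite{LS} that monotone transport maps need not minimize a Sobolev energy when the source is not uniform.
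\item We do not determine the farthest couplings on spheres for \(q>p\). For uniform marginals on \([0,1]\) and \(p\notin\{1,2\}\), we obtain the extremality of \(M\) only among totally positive copulas.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proofs}

The optimal transport from \(\sigma\otimes\sigma\) to the diagonal sends two points to their midpoint, so each coordinate travels the distance \(\Theta/2\). Given an arbitrary pair \((X,Y)\sim P\), we generate \(U\) from \(X\) as if \(X\) were such a midpoint. The first coordinate then has the same cost as for the diagonal.

The conditional law of \(Y\) given \(U\) is now spread out. A set with the volume of a cap of radius \(r\) has conditional probability at most the volume of a cap of radius \(2r\); see Lemma~\ref{lem:smooth}. By isoperimetry, the \(r\)-neighborhood of such a set has at least the latter volume. Through Kantorovich duality, these two facts show that the conditional law can be transported to \(\sigma\) at no more than the cost of the displacement \(\Theta/2\); see Lemma~\ref{lem:transport}. This gives a uniform point \(V\) independent of \(U\), and hence the upper bound. Equality forces \(P\) to match hemispheres with hemispheres, and only isometric couplings do so.

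For Theorem~\ref{thm:order}, it suffices to find a nearly optimal Kantorovich potential for \(P_C\) that is supermodular. Its integral increases when \(P_C\) is replaced by \(P_D\), and weak duality then gives \eqref{eq:order}. We obtain the potential from Sinkhorn's equations. In the plane, they carry supermodular functions to submodular ones and back; see Proposition~\ref{prop:pot}.

\subsection{The optimal Monge transport to a totally positive coupling}

The optimal map from \(\Pi\) to \(M\), computed in \cite{Ansari}, is nondecreasing in both arguments. Our potentials show that this is a general property.

\begin{corollary}[Order-preserving Brenier maps]\label{cor:monge}
Let \(\mu,\nu\) be absolutely continuous laws on \(\R\) with bounded supports, and let \(C\) be a totally positive copula. Then the optimal map from \(\mu\otimes\nu\) to \(P_C\) for the quadratic cost is \(T=\nabla\Psi\), where \(\Psi\) is convex and supermodular. In particular, on a set of full measure, \(z\le z'\) implies \(T(z)\le T(z')\) in the componentwise order.
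\end{corollary}

This differs from the monotonicity studied by Caffarelli \cite{Caffarelli} in connection with the FKG inequality, which compares \(T(z)\) with \(z\).

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the tools that we use. Section~\ref{sec:iso} computes the transport to an isometric coupling, and Section~\ref{sec:sharp} proves the sharp bound for all couplings on the sphere. Section~\ref{sec:pot} constructs supermodular potentials. Section~\ref{sec:examples} contains the constructions behind Theorem~\ref{thm:fail}. The results above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Optimal transport}

For a continuous cost on a compact metric space, the optimal transport cost equals the value of the dual problem, and the latter is attained by continuous potentials \cite[Proposition~1.11 and Theorem~1.39]{Santambrogio}. Optimal plans can be chosen measurably in the marginals \cite[Corollary~5.22]{Villani}.

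On \(\R^2\), a sequence of laws whose marginals converge in Wasserstein distance of order \(p\) is relatively compact for \(\cW_p\), since it is tight and has uniformly integrable \(p\)-th moments. In particular, farthest couplings exist. We also need the following form of the theorem of Gangbo and McCann \cite{GM}.

\begin{lemma}\label{lem:monge}
Let \(p>1\), and let \(R,P\) be laws on \(\R^2\) with finite \(p\)-th moments. If \(R\) is absolutely continuous, then every \(\cW_p\)-optimal plan from \(R\) to \(P\) is induced by a map.
\end{lemma}

\begin{proof}
The cost is a strictly convex function of the displacement. For compactly supported measures, the claim is \cite[Theorem~1.17]{Santambrogio}. In general, let \(B_n\) be the closed centered ball of radius \(n\). The restriction of an optimal plan to \(B_n\times B_n\) is optimal between its marginals \cite[Theorem~4.6]{Villani}, and hence is induced by a map. Therefore almost every conditional law of the plan has the property that its restrictions to all large balls are multiples of Dirac measures. Such a law is a Dirac measure.
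\end{proof}

\subsection{Isoperimetry and rearrangements on the sphere}

Let \(F\) be the distribution function of \(\Theta\), so that \(F(r)\) is the \(\sigma\)-measure of a cap of radius \(r\). For a nonempty closed set \(A\subset\Sp^m\), put \(A_s:=\{v\colon d(v,A)\le s\}\). The isoperimetric inequality of L\'evy and Schmidt states that
\begin{align}\label{eq:iso}
\sigma(A)\ge F(r)\quad\Longrightarrow\quad\sigma(A_s)\ge F(r+s),\qquad r,s\ge0;
\end{align}
see \cite[Theorem~2.1]{FLM}. We shall not need its equality cases.

For a continuous function \(f\colon\Sp^m\to\R\), define its decreasing rearrangement by
\[
f^*(r):=\max\bigl\{t\in[\min f,\max f]\colon\sigma(f\ge t)\ge F(r)\bigr\},\qquad r\in[0,\pi].
\]
Then \(f^*(\Theta)\) has the law of \(f\) under \(\sigma\), we have \(f^*(\pi)=\min f\), and
\begin{align}\label{eq:levels}
\sigma\bigl(f>f^*(r)\bigr)\le F(r)\le\sigma\bigl(f\ge f^*(r)\bigr).
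\end{align}
The law of \(f\) has support \([\min f,\max f]\), so its quantile function has no jumps. Hence \(f^*\) is continuous.

\subsection{Total positivity and supermodular functions}

A nonnegative function \(h\) on a product of two subsets of \(\R\) is \(\mathrm{TP}_2\) if
\[
h(x,y)\,h(x',y')\ge h(x,y')\,h(x',y)\qquad\text{for }x<x',\ y<y'.
\]
It is \(\mathrm{RR}_2\) if the reverse inequality holds. A real function \(\psi\) is \emph{supermodular} if \(e^\psi\) is \(\mathrm{TP}_2\), and \emph{submodular} if \(e^\psi\) is \(\mathrm{RR}_2\). Each of the classes \(\mathrm{TP}_2\) and \(\mathrm{RR}_2\) is closed under pointwise products.

\begin{definition}[Totally positive copula; cf.\ \cite{BSS}]\label{def:tp}
A copula with associated probability measure \(P\) is \emph{totally positive} if
\[
P(I\times J)\,P(I'\times J')\ge P(I\times J')\,P(I'\times J)
\]
for all intervals \(I<I'\) and \(J<J'\). Here \(I<I'\) means that every point of \(I\) is smaller than every point of \(I'\).
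\end{definition}

This is a condition on the measure, and it is stronger than the \(\mathrm{TP}_2\) property of the function \(C\). The next lemma is a case of Karlin's composition formula \cite{Karlin}.

\begin{lemma}\label{lem:comp}
Let \(h\) be a nonnegative function on a finite grid \(A\times B\subset\R^2\), let \(p\ge1\) and \(\eps>0\), and set
\[
\tilde h(u,v):=\sum_{(x,y)\in A\times B}e^{-|u-x|^p/\eps}\,h(x,y)\,e^{-|v-y|^p/\eps},\qquad(u,v)\in\R^2.
\]
If \(h\) is \(\mathrm{TP}_2\), then so is \(\tilde h\). If \(h\) is \(\mathrm{RR}_2\), then so is \(\tilde h\).
\end{lemma}

\begin{proof}
Since \(|\cdot|^p\) is convex, the kernel \((u,x)\mapsto e^{-|u-x|^p/\eps}\) is \(\mathrm{TP}_2\). By the Cauchy--Binet formula, each \(2\times2\) minor of \(\tilde h\) is a sum of products of two minors of this kernel and one minor of \(h\).
\end{proof}

Finally, let \(P,Q\) be laws on a finite grid with the same marginals and with distribution functions \(F_P\le F_Q\). Summation by parts expresses \(\int\psi\de(Q-P)\) as a sum of mixed second differences of \(\psi\), weighted by the values of \(F_Q-F_P\). This gives the classical inequality \cite{Tchen}
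\begin{align}\label{eq:sm}
\int\psi\de P\le\int\psi\de Q\qquad\text{for all supermodular }\psi.
\end{align}

\section{The optimal transport from independence to an isometric coupling}\label{sec:iso}

\begin{proposition}[Midpoint transport]\label{prop:mid}
If \(P\) is isometric, then equality holds in \eqref{eq:main} and \eqref{eq:main2}.
\end{proposition}

\begin{proof}
Applying \(O^{-1}\) to the second coordinate preserves the costs and \(\sigma\otimes\sigma\). We may thus assume that \(P\) is the law of \((X,X)\). Let \((U,V)\sim\sigma\otimes\sigma\) be coupled with \(X\) in any way. Then
\begin{align*}
\bigl(d(X,U)^q+d(X,V)^q\bigr)^{1/q}&\ge2^{1/q-1}\bigl(d(X,U)+d(X,V)\bigr)\ge2^{1/q-1}d(U,V),\\
|X-U|^2+|X-V|^2&=4-2\langle X,U+V\rangle\ge4-4\cos\bigl(d(U,V)/2\bigr).
\end{align*}
All these inequalities are equalities for the midpoint \(X=(U+V)/|U+V|\). The midpoint has law \(\sigma\) by rotation invariance, so it is admissible. Since \(d(U,V)\) has the law of \(\Theta\), the claim follows.
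\end{proof}

Given \(U=u\), the midpoint lies in a uniformly distributed direction from \(u\), at a distance distributed as \(\Theta/2\). Its density with respect to \(\sigma\) is therefore \(k(d(u,\cdot))\), where
\begin{align}\label{eq:k}
k(r):=\frac{2F'(2r)}{F'(r)}=2^m\cos^{m-1}r\quad\text{for }0<r<\frac\pi2,
\end{align}
with \(k(0):=2^m\) and \(k(r):=0\) for \(r\ge\pi/2\). The function \(k\) is nonincreasing, it is positive on \([0,\pi/2)\), and
\begin{align}\label{eq:kmass}
\int_{\{d(u,\cdot)\le r\}}k(d(u,x))\de\sigma(x)=F(2r),\qquad0\le r\le\frac\pi2.
\end{align}

\section{Midpoint smoothing and a sharp transport inequality}\label{sec:sharp}

Let \((X,Y)\sim P\in\Gamma(\sigma,\sigma)\) be arbitrary. Conditionally on \((X,Y)\), draw \(U\) with density \(k(d(\cdot,X))\) with respect to \(\sigma\). Since this kernel is symmetric, \(U\) has law \(\sigma\), and \(d(X,U)\) has the law of \(\Theta/2\). A version of the conditional law of \(Y\) given \(U=u\) is
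\begin{align}\label{eq:rho}
\rho_u(A):=\E\bigl[k(d(u,X))\,\1_A(Y)\bigr].
\end{align}

\begin{lemma}[Midpoint smoothing]\label{lem:smooth}
For every \(u\in\Sp^m\), the probability measure \(\rho=\rho_u\) satisfies
\begin{align}\label{eq:spread}
\sigma(A)\le F(r)\quad\Longrightarrow\quad\rho(A)\le F(2r)
\end{align}
for all Borel sets \(A\) and all \(r\in[0,\pi/2]\).
\end{lemma}

\begin{proof}
Since \(k\) is nonincreasing, we have
\[
k(d(u,X))\,\1_A(Y)\le\bigl(k(d(u,X))-k(r)\bigr)\1_{\{d(u,X)\le r\}}+k(r)\,\1_A(Y).
\]
Both \(X\) and \(Y\) have law \(\sigma\). Taking expectations and using \eqref{eq:kmass}, we obtain
\(\rho_u(A)\le F(2r)-k(r)F(r)+k(r)\sigma(A)\le F(2r)\).
\end{proof}

For the rest of this section, let \(c\colon[0,\pi]\to[0,\infty)\) be continuous and strictly increasing. We write \(\cT_c(\rho,\sigma)\) for the minimum of \(\E\,c(d(Y,V))\) over all couplings of \(Y\sim\rho\) and \(V\sim\sigma\). The next lemma is the key step. Like the transport inequalities of Bobkov and G\"otze \cite{BG}, it is proved in its dual form.

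\begin{lemma}[Sharp transport inequality]\label{lem:transport}
Let \(\rho\) be a probability measure on \(\Sp^m\) that satisfies \eqref{eq:spread}. Then
\[
\cT_c(\rho,\sigma)\le\E\,c(\Theta/2).
\]
If equality holds, then \(\rho\) is concentrated on a closed hemisphere.
\end{lemma}

\begin{proof}
Choose continuous functions \(\psi,\varphi\) on \(\Sp^m\) such that
\begin{align}\label{eq:dual}
\psi(y)-\varphi(v)\le c(d(y,v))\quad\text{for all }y,v,
\qquad
\cT_c(\rho,\sigma)=\int\psi\de\rho-\int\varphi\de\sigma.
\end{align}

We first bound the integral of \(\psi\). Let \(\chi\) be the left-continuous quantile function of \(\psi\) under \(\rho\). By \eqref{eq:levels} and \eqref{eq:spread}, we have \(\rho(\psi>\psi^*(r))\le F(2r)\). Hence \(\chi(1-F(2r))\le\psi^*(r)\) for \(r<\pi/2\), and therefore
\begin{align}\label{eq:psi}
\chi\bigl(1-F(\Theta)\bigr)\le\psi^*(\Theta/2)\qquad\text{almost surely}.
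\end{align}
Since \(1-F(\Theta)\) is uniform on \((0,1)\), the left-hand side has the law of \(\psi\) under \(\rho\).

Next, we bound the integral of \(\varphi\). Fix \(r\in[0,\pi/2]\) and let \(A:=\{\psi\ge\psi^*(r)\}\). This set is closed and nonempty, and \(\sigma(A)\ge F(r)\). By \eqref{eq:iso}, we have \(\sigma(A_r)\ge F(2r)\). By \eqref{eq:dual}, we have \(\varphi\ge\psi^*(r)-c(r)\) on \(A_r\). Consequently,
\begin{align}\label{eq:phi}
\varphi^*(2r)\ge\psi^*(r)-c(r),\qquad0\le r\le\frac\pi2.
\end{align}
Combining \eqref{eq:dual}, \eqref{eq:psi}, and \eqref{eq:phi} gives
\[
\cT_c(\rho,\sigma)\le\E\,\psi^*(\Theta/2)-\E\,\varphi^*(\Theta)\le\E\,c(\Theta/2).
\]

Now suppose that equality holds. Then \eqref{eq:psi} is an equality almost surely, so \(\rho\) is concentrated on \(\{\psi\ge\psi^*(\pi/2)\}\). Moreover, \eqref{eq:phi} is an equality for almost all \(r\), and hence for all \(r\) by continuity. Let \(z\) be a minimizer of \(\varphi\). Taking \(r=\pi/2\), we find
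\[
\varphi(z)=\varphi^*(\pi)=\psi^*(\pi/2)-c(\pi/2).
\]
For every \(y\) with \(\psi(y)\ge\psi^*(\pi/2)\), it follows that \(c(d(y,z))\ge\psi(y)-\varphi(z)\ge c(\pi/2)\). Thus \(d(y,z)\ge\pi/2\), and \(\rho\) is concentrated on the closed hemisphere centered at \(-z\).
\end{proof}

\begin{lemma}[Equality cases]\label{lem:rigid}
Suppose that, for \(\sigma\)-almost every \(u\), the measure \(\rho_u\) is concentrated on a closed hemisphere. Then \(P\) is isometric.
\end{lemma}

\begin{proof}
Write \(H(u):=\{x\in\Sp^m\colon\langle x,u\rangle\ge0\}\). For \(u\) in a set \(\Omega\) of full measure, choose \(g(u)\in\Sp^m\) with \(\rho_u(H(g(u)))=1\). Since \(k>0\) on \([0,\pi/2)\), formula \eqref{eq:rho} shows that the event \(\{X\in H(u)\}\) is contained in \(\{Y\in H(g(u))\}\), up to a null set. Both events have probability \(1/2\). Hence, for every \(u\in\Omega\),
\begin{align}\label{eq:hemi}
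\1_{H(u)}(X)=\1_{H(g(u))}(Y)\qquad\text{almost surely}.
\end{align}
The symmetric difference of \(H(u)\) and \(H(u')\) has \(\sigma\)-measure \(d(u,u')/\pi\). Thus \eqref{eq:hemi} gives \(d(g(u),g(u'))=d(u,u')\) for all \(u,u'\in\Omega\). So \(g\) preserves inner products. Since \(\Omega\) spans \(\R^{m+1}\), the map \(g\) is the restriction of an orthogonal matrix \(O\).

Let \(\Omega_0\subset\Omega\) be countable and dense in \(\Sp^m\). By \eqref{eq:hemi}, almost surely, \(X\) and \(O^{-1}Y\) belong to the same hemispheres \(H(u)\), \(u\in\Omega_0\). For distinct points \(x,x'\in\Sp^m\), the set \(\{u\colon\langle x,u\rangle>0>\langle x',u\rangle\}\) is open and contains \((x-x')/|x-x'|\), so it meets \(\Omega_0\). Therefore \(X=O^{-1}Y\) almost surely.
\end{proof}

\begin{proposition}[Transport-cost comparison]\label{prop:cost}
For every \(P\in\Gamma(\sigma,\sigma)\), there is a random vector \((X,Y,U,V)\) with \((X,Y)\sim P\) and \((U,V)\sim\sigma\otimes\sigma\) such that
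\[
\E\bigl[c(d(X,U))+c(d(Y,V))\bigr]\le2\,\E\,c(\Theta/2).
\]
The inequality is strict unless \(P\) is isometric.
\end{proposition}

\begin{proof}
Let \((X,Y,U)\) be as above. Choose optimal plans \(\gamma_u\) for \(\cT_c(\rho_u,\sigma)\), measurably in \(u\). Given \((X,Y,U)\), draw \(V\) from the conditional law under \(\gamma_U\) of the second coordinate given that the first equals \(Y\). Conditionally on \(U=u\), the pair \((Y,V)\) then has law \(\gamma_u\). In particular, the conditional law of \(V\) is \(\sigma\), so \((U,V)\sim\sigma\otimes\sigma\). The expected cost is
\[
\E\,c(\Theta/2)+\int\cT_c(\rho_u,\sigma)\de\sigma(u).
\]
By Lemmas~\ref{lem:smooth} and~\ref{lem:transport}, the integrand is at most \(\E\,c(\Theta/2)\). If equality holds for almost every \(u\), then Lemmas~\ref{lem:transport} and~\ref{lem:rigid} show that \(P\) is isometric.
\end{proof}

\section{Construction of supermodular potentials}\label{sec:pot}

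In this section, \(\mu\) and \(\nu\) have finite supports \(A,B\subset\R\). We put \(G:=A\times B\) and \(R:=\mu\otimes\nu\), and we identify laws on \(G\) with their mass functions. The cost is \(c_p(z,w):=|z_1-w_1|^p+|z_2-w_2|^p\). For \(\eps>0\), a law \(P\) on \(G\), and \(\psi\colon G\to\R\), define
\begin{align}\label{eq:soft}
(\cS_P\psi)(z):=-\eps\log\sum_{w\in G}P(w)\,e^{(\psi(w)-c_p(z,w))/\eps},\qquad z\in\R^2.
\end{align}
This is one step of Sinkhorn's matrix scaling \cite{Sinkhorn}, in logarithmic form. Directly from the definition,
\begin{align}
|(\cS_P\psi)(z)-(\cS_P\psi)(z')|&\le\max_{w\in G}|c_p(z,w)-c_p(z',w)|,\label{eq:lip}\\
(\cS_P\psi)(z)+\psi(w)&\le c_p(z,w)-\eps\log P(w)\qquad\text{if }P(w)>0.\label{eq:feas}
\end{align}

\begin{proposition}[Supermodular potentials]\label{prop:pot}
Let \(P\) be a \(\mathrm{TP}_2\) law on \(G\), and let \(\eps>0\). There are a submodular function \(\varphi\) on \(\R^2\) and a supermodular function \(\psi\) on \(G\) such that \(\varphi=\cS_P\psi\), \(\psi=\cS_R\varphi\) on \(G\), and
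\begin{align}\label{eq:value}
\cW_p^p(P,R)\le\int\varphi\de R+\int\psi\de P.
\end{align}
\end{proposition}

\begin{proof}
If \(\psi\) is supermodular, then \(Pe^{\psi/\eps}\) is \(\mathrm{TP}_2\), so \(\cS_P\psi\) is submodular by Lemma~\ref{lem:comp}. If \(\varphi\) is submodular, then \(Re^{\varphi/\eps}\) is \(\mathrm{RR}_2\), because \(R\) is a product measure. By the same lemma, \(\cS_R\varphi\) is supermodular.

Fix \(w_0\in G\). Let \(\mathcal K\) be the set of supermodular functions \(\psi\) on \(G\) with \(\psi(w_0)=0\) and \(|\psi|\le\max_{G\times G}c_p\). This set is nonempty, compact, and convex. By the preceding paragraph and \eqref{eq:lip}, the continuous map
\[
\psi\longmapsto\cS_R\cS_P\psi-(\cS_R\cS_P\psi)(w_0)
\]
sends \(\mathcal K\) into itself. By Brouwer's theorem, it has a fixed point \(\psi\). Put \(\varphi:=\cS_P\psi\). Then \(\psi=\cS_R\varphi-a\) for some constant \(a\).

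Consider the measure
\[
\gamma(z,w):=R(z)\,P(w)\,e^{(\varphi(z)+\psi(w)-c_p(z,w))/\eps},\qquad z,w\in G.
\]
Its first marginal is \(R\), and its second marginal is \(e^{-a/\eps}P\). Hence \(a=0\), and \(\gamma\) is a coupling of \(R\) and \(P\). Its cost is
\[
\int c_p\de\gamma=\int\varphi\de R+\int\psi\de P-\eps\int\log\frac{\mathrm d\gamma}{\mathrm d(R\otimes P)}\de\gamma.
\]
Relative entropy is nonnegative, which proves \eqref{eq:value}.
\end{proof}

\begin{corollary}[Comparison on finite grids]\label{cor:finite}
Let \(P,Q\in\Gamma(\mu,\nu)\). If \(P\) is \(\mathrm{TP}_2\) and \(F_P\le F_Q\), then \(\cW_p(P,R)\le\cW_p(Q,R)\).
\end{corollary}

\begin{proof}
Take \(\varphi,\psi\) from Proposition~\ref{prop:pot}. Since \(\psi=\cS_R\varphi\) and \(R>0\) on \(G\), inequality \eqref{eq:feas} gives
\[
\varphi(z)+\psi(w)\le c_p(z,w)-\eps\log R(z)\qquad\text{for all }z,w\in G.
\]
We integrate this against an optimal plan from \(R\) to \(Q\), and use that the entropy of \(R\) is at most \(\log|G|\). Together with \eqref{eq:value} and \eqref{eq:sm}, this yields
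\[
\cW_p^p(P,R)\le\int\varphi\de R+\int\psi\de Q\le\cW_p^p(Q,R)+\eps\log|G|.
\]
Now let \(\eps\downarrow0\).
\end{proof}

\section{Construction of non-monotone couplings}\label{sec:examples}

The three lemmas of this section correspond to the three parts of Theorem~\ref{thm:fail}.

\begin{lemma}[Every permutation occurs]\label{lem:perm}
Let \(s\) be a permutation of \(\{1,\dots,n\}\), and let \(w_1,\dots,w_n\) be distinct positive numbers with sum \(1\). Let \(\mu_0,\nu_0\) be the marginals of \(P_0:=\sum_iw_i\,\delta_{(i,s(i)/n)}\). For every \(p\ge1\), the law \(P_0\) is the unique \(\cW_p\)-farthest coupling of \(\mu_0\) and \(\nu_0\).
\end{lemma}

\begin{proof}
Put \(f(i):=s(i)/n\) and \(\Lambda:=\iint|y-y'|^p\de\nu_0(y)\de\nu_0(y')\). For atoms \(x,u\) of \(\mu_0\) and \(v\) of \(\nu_0\), we have
\[
|x-u|^p+|f(x)-v|^p\ge|f(u)-v|^p.
\]
Indeed, for \(x\ne u\), the left-hand side is at least \(1\) and the right-hand side is smaller than \(1\). Hence \(\cW_p^p(P_0,\mu_0\otimes\nu_0)\ge\Lambda\).

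Let \((X,Y)\sim P\in\Gamma(\mu_0,\nu_0)\). Keeping \(X\) and replacing \(Y\) by an independent copy gives a plan from \(P\) to \(\mu_0\otimes\nu_0\) of cost \(\Lambda\). Suppose that \(P\) has atoms \((x,y)\) and \((x,y')\) with \(y\ne y'\). Then this plan moves mass between these points in both directions. Cancelling these movements shows that \(\cW_p^p(P,\mu_0\otimes\nu_0)<\Lambda\). Thus, under a farthest coupling, \(Y\) is a function of \(X\). This function is a weight-preserving bijection between the atoms. Since the weights are distinct, it equals \(f\).
\end{proof}

Let \(\Phi\) be the standard normal distribution function, and put \(I:=\Phi'\circ\Phi^{-1}\). The function \(I\) is concave and symmetric about \(1/2\). With \(\bar s:=\min\{s,1-s\}\), it satisfies
\begin{align}\label{eq:I}
I(s)\ge\bar s/2\quad\text{on }(0,1),\qquad I(s)\sim s\sqrt{2\log(1/s)}\quad\text{as }s\downarrow0.
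\end{align}
The monotone maps from the exponential law to the normal law are unbounded near \(0\). The following map avoids this singularity by visiting the two normal tails alternately.

\begin{lemma}[An oscillating transport map]\label{lem:osc}
There are a constant \(L\) and a function \(f\colon[0,\infty)\to\R\) that pushes the standard exponential law to \(N(0,1)\) and satisfies
\[
|f(x)-f(u)|\le L(1+u)\,|x-u|\qquad\text{for all }x,u\ge0.
\]
\end{lemma}

\begin{proof}
For \(j\ge0\), put \(t_j:=2^{-j-1}\) if \(j\) is even and \(t_j:=1-2^{-j-1}\) if \(j\) is odd. For \(j\ge1\), let \(J_j\) be the closed interval with endpoints \(t_{j-1}\) and \(t_j\). Then
\[
\{\bar s\ge2^{-j}\}\subset J_j\subset\{\bar s\ge2^{-j-1}\}.
\]
Summing geometric series, we see that \(\Sigma(s):=\sum_{j\ge1}2^{-j}\1_{J_j}(s)\) satisfies \(\bar s\le\Sigma(s)\le4\bar s\) on \((0,1)\). The functions \(h_j:=2^{-j}\1_{J_j}/\Sigma\) sum to \(1\), and
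\[
0<\int_0^1h_j(s)\de s\le2j\,2^{-j},\qquad b_j:=\sum_{i\ge j}\int_0^1h_i(s)\de s\le4(j+1)\,2^{-j}.
\]
Put \(x_j:=-\log b_j\). Then \(0=x_1<x_2<\cdots\), and \(j\le L_1(1+x_j)\) for some constant \(L_1\). The exponential law gives the interval \([x_j,x_{j+1}]\) the mass \(b_j-b_{j+1}=\int h_j\).

On this interval, let \(g\) be the monotone map that runs from \(t_{j-1}\) to \(t_j\) and pushes \(e^{-x}\de x\) to \(h_j(s)\de s\). It is Lipschitz, because \(h_j\) is bounded below on \(J_j\). The pieces join continuously, and \(g\) pushes the exponential law to the uniform law on \((0,1)\). Hence \(f:=\Phi^{-1}\circ g\) pushes it to \(N(0,1)\).

Almost everywhere on \([x_j,x_{j+1}]\), writing \(s=g(x)\) and using \eqref{eq:I}, we have
\[
|f'(x)|=\frac{e^{-x}}{h_j(s)I(s)}\le\frac{b_j\,2^j\cdot4\bar s}{\bar s/2}\le32(j+1),
\qquad
|f(x)|\le\int_{2^{-j-1}}^{1/2}\frac{2}{t}\de t\le2j.
\]
Thus \(|f(x)|\) and \(|f'(x)|\) are at most \(L_2(1+x)\) for some constant \(L_2\). If \(x\le2u+1\), the bound on \(f'\) gives \(|f(x)-f(u)|\le2L_2(1+u)|x-u|\). If \(x>2u+1\), then \(x-u>(1+x)/2\), and the bound on \(f\) gives \(|f(x)-f(u)|\le4L_2|x-u|\).
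\end{proof}

For \(P\in\Gamma(\mu,\mu)\), let \(\kappa(P)\) be the maximum of \(\E\langle Z,Z'\rangle\) over all couplings of \(Z\sim P\) and \(Z'\sim\mu\otimes\mu\). Then
\begin{align}\label{eq:kappa}
\cW_2^2(P,\mu\otimes\mu)=4\int x^2\de\mu(x)-2\kappa(P).
\end{align}

\begin{lemma}[A three-point law]\label{lem:three}
Let \(\mu_*:=\frac12\delta_0+\frac14\delta_4+\frac14\delta_5\), and let \(M_*\) and \(W_*\) be its comonotone and countermonotone couplings with itself. Then \(\kappa(W_*)<\kappa(M_*)\).
\end{lemma}

\begin{proof}
Let \((U,V)\sim\mu_*\otimes\mu_*\) and \(S:=U+V\). The events \(\{S=0\}\), \(\{S=4\}\), \(\{S=5\}\), and \(\{S\ge8\}\) each have probability \(1/4\), and \(\E[S\mid S\ge8]=9\). Let \(X\) take the values \(0,0,4,5\) on these events, respectively. Then \(X\sim\mu_*\), so
\[
\kappa(M_*)\ge\E[SX]=\frac{20+45}{4}=\frac{260}{16}.
\]

The law \(W_*\) is uniform on the points \((0,5)\), \((0,4)\), \((4,0)\), \((5,0)\). For \((X,Y)\sim W_*\), we thus have \(X+Y=4+\1_B\) with \(\PP(B)=1/2\). Moreover, \(UX+VY\le N(X+Y)\), where \(N:=\max\{U,V\}\) takes the values \(0,4,5\) with probabilities \(\frac4{16},\frac5{16},\frac7{16}\). In every coupling, \(\E[N\1_B]\le5\cdot\frac7{16}+4\cdot\frac1{16}\). Hence
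\[
\kappa(W_*)\le4\cdot\frac{55}{16}+\frac{39}{16}=\frac{259}{16}.\qedhere
\]
\end{proof}

\section{Proofs of Section \ref{sec:intro}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Let \((X,Y,U,V)\) be the vector of Proposition~\ref{prop:cost} for \(c(t)=t^p\). Since \(q\le p\), we have \((a^q+b^q)^{p/q}\le2^{p/q-1}(a^p+b^p)\) for \(a,b\ge0\). Therefore
\[
\cW_{p,q}^p(P,\sigma\otimes\sigma)\le2^{p/q-1}\,\E\bigl[d(X,U)^p+d(Y,V)^p\bigr]\le2^{p/q}\,\E\bigl[(\Theta/2)^p\bigr],
\]
which is \eqref{eq:main}. For \eqref{eq:main2}, apply the same proposition with \(c(t)=2-2\cos t\), for which \(c(d(x,u))=|x-u|^2\). In both cases, the inequality is strict unless \(P\) is isometric. For isometric \(P\), equality holds by Proposition~\ref{prop:mid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coef}]
The upper bound and its equality cases follow from Theorem~\ref{thm:sphere}. The coefficient vanishes if and only if \(R_X(X)\) and \(R_Y(Y)\) are independent. Since the rank maps are invertible up to null sets, this is equivalent to the independence of \(X\) and \(Y\).
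\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let \(r_n(x)\) be obtained by truncating \(x\) to \([-n,n]\) and rounding towards zero to a multiple of \(1/n\). The map \(r_n\) is nondecreasing and has finite range. Let \(P_n,Q_n,R_n\) be the images of \(P_C\), \(P_D\), and \(R:=\mu\otimes\nu\) under \((x,y)\mapsto(r_n(x),r_n(y))\). By dominated convergence, they converge in \(\cW_p\) to \(P_C\), \(P_D\), and \(R\).

The laws \(P_n\) and \(Q_n\) have the same marginals, and \(R_n\) is the product of these marginals. The mass function of \(P_n\) lists the \(C\)-measures of the cells in a product of two partitions of \((0,1)\) into intervals. Hence it is \(\mathrm{TP}_2\). The distribution functions of \(P_n\) and \(Q_n\) are given by the values of \(C\) and \(D\) at the corners of these cells, so \(F_{P_n}\le F_{Q_n}\). Corollary~\ref{cor:finite} gives \(\cW_p(P_n,R_n)\le\cW_p(Q_n,R_n)\). Letting \(n\to\infty\) proves \eqref{eq:order}.

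Now let \(p>1\), let \(\mu,\nu\) be absolutely continuous, and suppose that equality holds. Let \(\gamma_C\) and \(\gamma_D\) be optimal plans from \(R\) to \(P_C\) and \(P_D\). Their average is a plan from \(R\) to \(P_{(C+D)/2}\) with cost \(\cW_p^p(P_C,R)\). Since \(C\le(C+D)/2\), inequality \eqref{eq:order} shows that this plan is optimal. By Lemma~\ref{lem:monge}, it is concentrated on the graph of a map. Then \(\gamma_C\) and \(\gamma_D\) are concentrated on the same graph and have the same first marginal, so they coincide. Hence \(P_C=P_D\), and \(C=D\) because the marginals are continuous.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monge}]
Let \(p=2\), and let \(K=[-a,a]^2\) contain the support of \(R=\mu\otimes\nu\) in its interior. Let \(P_n,R_n\) be as in the preceding proof. They are supported on grids \(G_n\subset K\). Choose \(\eps_n>0\) with \(\eps_n\log|G_n|\to0\), and let \(\varphi_n,\psi_n\) be the corresponding potentials of Proposition~\ref{prop:pot}.

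For a continuous function \(\varphi\) on \(K\), write \(\varphi^c(w):=\min_{z\in K}\{|z-w|^2-\varphi(z)\}\). By \eqref{eq:feas}, we have \(\varphi_n^c\ge\psi_n+\eps_n\log P_n\) on the support of \(P_n\). Hence \eqref{eq:value} gives
\[
\int\varphi_n\de R_n+\int\varphi_n^c\de P_n\ge\cW_2^2(P_n,R_n)-\eps_n\log|G_n|.
\]
The left-hand side does not change if a constant is added to \(\varphi_n\). By \eqref{eq:lip}, the \(\varphi_n\) are uniformly Lipschitz on \(K\). After adding constants and passing to a subsequence, they converge uniformly to a submodular function \(\varphi\) with
\[
\int\varphi\de R+\int\varphi^c\de P_C\ge\cW_2^2(P_C,R).
\]
Since \(\varphi(z)+\varphi^c(w)\le|z-w|^2\), every optimal plan is concentrated on the set where equality holds.

Put \(\Psi(z):=(|z|^2-\varphi(z))/2\). This function is supermodular. By \eqref{eq:soft}, \(|z|^2-\varphi_n(z)\) is a positive multiple of the logarithm of a sum of exponentials of affine functions. Hence \(\Psi\) is also convex. If \(\varphi(z)+\varphi^c(w)=|z-w|^2\), then \(z\) minimizes \(\Psi-\langle\cdot,w\rangle\) over \(K\). Thus \(w=\nabla\Psi(z)\) whenever \(z\) is an interior point at which \(\Psi\) is differentiable, which is the case \(R\)-almost everywhere. Finally, each right partial derivative of \(\Psi\) is nondecreasing in its own variable by convexity, and in the other variable by supermodularity.
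\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(i) Put \(\delta':=\delta/7\). Using the ranks of a large sample from \(C\), we find \(n\ge1/\delta'\) and a permutation \(s\) such that
\[
\Bigl|\frac1n\,\#\{l\le i\colon s(l)\le j\}-C\Bigl(\frac in,\frac jn\Bigr)\Bigr|\le\delta',\qquad0\le i,j\le n.
\]
Take \(P_0,\mu_0,\nu_0\) from Lemma~\ref{lem:perm}, with weights satisfying \(\sum_i|w_i-1/n|\le\delta'\). Let \(\mu_t,\nu_t\) be the convolutions of \(\mu_0,\nu_0\) with \(N(0,t)\). Let \(P_t\) be any farthest coupling of \(\mu_t\) and \(\nu_t\), and let \(C_t\) be its copula.

As \(t\downarrow0\), the laws \(P_t\) are relatively compact for \(\cW_p\). The convolution of \(P_0\) with \(N(0,t)\otimes N(0,t)\) belongs to \(\Gamma(\mu_t,\nu_t)\) and converges to \(P_0\). Comparing \(P_t\) with it shows that every limit point of \(P_t\) is a farthest coupling of \(\mu_0\) and \(\nu_0\). Hence \(P_t\to P_0\).

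Evaluating distribution functions between the atoms, and using that copulas are \(1\)-Lipschitz in each variable, we obtain
\[
C_t\Bigl(\sum_{l\le i}w_l,\sum_{s(l)\le j}w_l\Bigr)\longrightarrow\sum_{l\le i,\ s(l)\le j}w_l.
\]
Each of the three sums changes by at most \(\delta'\) when the \(w_l\) are replaced by \(1/n\). Therefore \(\limsup_{t\downarrow0}|C_t-C|\le4\delta'\) at the points \((i/n,j/n)\), and so \(\limsup_{t\downarrow0}\|C_t-C\|_\infty\le4\delta'+2/n<\delta\). This holds for every choice of the maximizers \(P_t\). Thus \(\mu_t,\nu_t\) have the required property for small \(t\).

\medskip
(ii) Write a coupling \(P\) as the law of \((X,\sqrt\eps\,Z)\) with \(Z\sim N(0,1)\). Then
\[
\cW_2^2(P,\mu\otimes\nu)=2\eps-\Delta(P),\qquad\Delta(P):=\sup\E\bigl[2\eps VZ-(X-U)^2\bigr],
\]
where the supremum is taken over all couplings of \((X,Z)\) with \((U,V)\sim\mu\otimes N(0,1)\).

First let \(Z=f(X)\), with \(f\) from Lemma~\ref{lem:osc}. We have \(\E[Vf(U)]=0\) and
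\[
2\eps V\bigl(f(X)-f(U)\bigr)-(X-U)^2\le\eps^2L^2V^2(1+U)^2.
\]
Hence this coupling satisfies \(\Delta(P)\le5L^2\eps^2\).

Next consider \(P_M\), for which \(Z=\Phi^{-1}(\xi)\) with \(\xi:=1-e^{-X}\). Put \(\eta:=\eps^{2/3}\), and let \(N\sim N(0,1)\) be independent of \(X\). On \(\{\xi>2\eta\}\), set \((U,V):=(X,N)\). On \(\{\xi\le2\eta\}\), let \(U\) be an independent draw from the conditional law of \(X\) given this event, and set \(V:=-|N|\) if \(\xi\le\eta\) and \(V:=|N|\) otherwise. Conditionally on either of the events \(\{\xi>2\eta\}\) and \(\{\xi\le2\eta\}\), the variable \(V\) is standard normal and independent of \(U\). Hence \((U,V)\sim\mu\otimes N(0,1)\).

For small \(\eta\), we have \(|X-U|\le3\eta\,\1_{\{\xi\le2\eta\}}\), so \(\E[(X-U)^2]\le18\eta^3\). By \eqref{eq:I}, for small \(\eta\),
\[
\E[VZ]=\E|N|\int_0^\eta\bigl(\Phi^{-1}(s+\eta)-\Phi^{-1}(s)\bigr)\de s\ge\frac{\eta^2\,\E|N|}{I(2\eta)}\ge\eta^{5/4}.
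\]
Thus \(\Delta(P_M)\ge2\eps^{11/6}-18\eps^2\), which exceeds \(5L^2\eps^2\) for small \(\eps\). Since \(\nu\) is symmetric, \(\Delta(P_W)=\Delta(P_M)\). So the coupling given by \(f\) is strictly farther from independence than both monotone couplings.

\medskip
(iii) We add a distant atom to the law of Lemma~\ref{lem:three}. For small \(\eta>0\), put
\[
\ell:=\eta^{-1/2},\qquad\mu:=(1-\eta)\mu_*+\eta\,\delta_\ell,\qquad Q:=(1-\eta)W_*+\eta\,\delta_{(\ell,\ell)}\in\Gamma(\mu,\mu).
\]
Write a random vector with marginals \(\mu\) as \(Z=Z_0+\ell J\), where \(J\in\{0,1\}^2\) marks the coordinates equal to \(\ell\) and \(Z_0\in\{0,4,5\}^2\). For any coupling of two such vectors,
\begin{align}\label{eq:split}
\E\langle Z,Z'\rangle=\E\langle Z_0,Z_0'\rangle+\eta^{-1}\E\langle J,J'\rangle+O(\sqrt\eta),
\end{align}
uniformly in the coupling. Since \(Z_0\) and \(Z_0'\) are bounded, changing their laws by \(O(\eta)\) in total variation changes the maximal value of the first term by \(O(\eta)\). In what follows, \(Z'\sim\mu\otimes\mu\).

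For \(Z\sim Q\), we have \(J_1=J_2\), so \(\langle J,J'\rangle\le J_1+J_1'J_2'\). The right-hand side has mean \(\eta+\eta^2\). Hence \eqref{eq:split} gives
\[
\kappa(Q)\le\kappa(W_*)+1+o(1)\qquad\text{as }\eta\downarrow0.
\]
For \(Z\sim P_M\), match the atom \((\ell,\ell)\) with points for which \(J_1'=1\). For \(Z\sim P_W\), match mass \(\eta(1-\eta)\) of each of the atoms \((\ell,0)\) and \((0,\ell)\) with points for which \(J'=J\). In both cases this uses mass \(O(\eta)\), and we couple the remaining mass so as to maximize the first term in \eqref{eq:split}. This gives
\[
\kappa(P_M)\ge\kappa(M_*)+1-o(1),\qquad\kappa(P_W)\ge\kappa(W_*)+2-o(1).
\]
By Lemma~\ref{lem:three}, we have \(\kappa(Q)<\min\{\kappa(P_M),\kappa(P_W)\}\) for small \(\eta\). In view of \eqref{eq:kappa}, this proves the claim.
\end{proof}

\end{document}
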